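\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maindual}{Main Theorem (dual form)}
\newtheorem*{claimone}{Claim 1}
\newtheorem*{claimtwo}{Claim 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sub}{\subseteq}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\pwmf}{\mathcal{P}(\w)/\fin}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}\xspace}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}\xspace}
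\newcommand{\ocama}{\ensuremath{\mathsf{OCA+MA}}\xspace}

\begin{document}

\title{Conjugating trivial flows on $\omega^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E35, 37B05; Secondary: 03E50, 54D40, 05C63, 20F65}
\keywords{Stone-\v{C}ech remainder, trivial flow, conjugacy, Continuum Hypothesis, monadic second-order logic, ends of graphs}

\begin{abstract}
We solve the conjugacy problem for trivial flows of finitely generated semigroups on $\w^*$. Under the Continuum Hypothesis, two such flows are conjugate exactly when the graphs of the underlying actions, after finitely many ends are reversed, can be cut into finite pieces that are glued in the same way and are asymptotically alike in monadic second-order logic. This condition is necessary in \zfc, so flows that are conjugate in some forcing extension are conjugate under \ch.

We deduce that each such flow either has only trivial symmetries in every forcing extension, or has $2^\continuum$ symmetries under \ch. For a free action of a finitely generated group, the second case occurs only if the group is virtually cyclic.
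\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a countably infinite discrete space, so that $D^* = \beta D \setminus D$ is a copy of $\w^*$. An action $\varphi$ of a semigroup $S$ on $D$ by finite-to-one maps induces an $S$-flow $\varphi^*$ on $D^*$, and the flows obtained in this way are called \emph{trivial}. A \emph{conjugacy} from $\varphi^*$ to $\psi^*$ is a homeomorphism $h$ with $h \circ \varphi^*_s = \psi^*_s \circ h$ for all $s \in S$. It is a \emph{symmetry} if $\varphi = \psi$, and it is \emph{trivial} if it is induced by a bijection between cofinite sets.

\begin{maintheorem}
Let $S$ be a finitely generated semigroup, and let $\varphi^*$ and $\psi^*$ be trivial $S$-flows.
\begin{enumerate}
\item Assuming the Continuum Hypothesis $(\ch)$, $\varphi^*$ and $\psi^*$ are conjugate if and only if the graph of $\varphi$ becomes patchwise equivalent to the graph of $\psi$ after finitely many of its tails are reversed. The ``only if'' part holds in \zfc.
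\item If $\varphi^*$ and $\psi^*$ are conjugate in some forcing extension, then they are conjugate in every forcing extension satisfying \ch.
\item Exactly one of the following holds:
\begin{enumerate}
\item in every forcing extension, every conjugacy from $\varphi^*$ to a trivial flow is trivial;
\item in every forcing extension satisfying \ch, $\varphi^*$ has $2^\continuum$ symmetries.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\noindent The ground model counts as a forcing extension. The terms in (1) are defined in Section~\ref{sec:lemma}. Informally, two graphs are \emph{patchwise equivalent} if they can be cut into finite pieces, glued in the same pattern, so that each monadic second-order formula distinguishes only finitely many pairs of corresponding pieces. A \emph{tail} is an infinite chain of finite blocks joined along cuts of a fixed size, and it is reversed by turning each block around.

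It is consistent that all autohomeomorphisms of $\w^*$ are trivial \cite{Shelah}, and this follows from \ocama \cite{VelOCA}. So the theorem settles the status of every conjugacy problem for such flows. If there is a trivial conjugacy, the flows are conjugate in every extension. If the condition in (1) fails, they are conjugate in none. In all other cases they are conjugate under \ch and not under \ocama.

In \cite{BrianUniversal}, Brian characterized the \emph{quotients} of weight $\leq\!\aleph_1$ of an arbitrary trivial flow. He showed that under \ch the flow on $(G \times \w)^*$ induced by the natural action of a countable group $G$ is universal, and that the shift map on $\w^*$ is a quotient of its inverse. Conjugacy was left open there, even for the shift. Brian later proved that \ch makes the shift conjugate to its inverse \cite{BrianShift}. Brian and Farah \cite{BF} then treated any two trivial autohomeomorphisms: under \ch they are conjugate unless there is a first-order obstruction or an index obstruction, and this is equivalent to their being conjugate in some forcing extension. Thus for a single permutation, part (2) is their theorem. In general, (2) would follow from Woodin's $\Sigma^2_1$ absoluteness theorem in the presence of large cardinals (see \cite{FGVV}); none are needed here.

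With two or more maps there is a new phenomenon. Every conjugacy is trivial on a large part of the underlying set, provably in \zfc. Often this part is everything.

\begin{theorem}\label{thm:free}
Let $\varphi$ be a free action of a finitely generated group $G$ on a countably infinite set.
\begin{enumerate}
\item If $G$ is virtually cyclic, then \ch implies that $\varphi^*$ has $2^\continuum$ symmetries.
\item Otherwise every conjugacy from $\varphi^*$ to a trivial $G$-flow is trivial.
\end{enumerate}
\end{theorem}

In particular, when $G$ is $\Z^2$ or a free group of rank two, the universal flow of \cite{BrianUniversal} has only trivial symmetries, even under \ch.

By Stone duality, the Main Theorem is also a statement about simultaneous conjugacy in the automorphism group of $\pwmf$.

\begin{maindual}
Assume \ch, and let $\alpha_1,\dots,\alpha_k$ and $\gamma_1,\dots,\gamma_k$ be trivial automorphisms of $\pwmf$. If the two tuples are conjugate in some forcing extension, then they are conjugate. The centralizer of $\{\alpha_1,\dots,\alpha_k\}$ either consists of trivial automorphisms or has size $2^\continuum$.
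\end{maindual}

Two limitations should be stated. Our proof uses finite generation throughout. It also does not reprove the theorem of \cite{BrianShift}, which is what allows a tail to be reversed.

The paper has three further sections. Section~\ref{sec:lemma} states a \zfc structure theorem for conjugacies, the Main Lemma, and derives parts (1) and (2) of the Main Theorem from it. Section~\ref{sec:symmetries} proves part (3) and Theorem~\ref{thm:free}, and lists some questions. Section~\ref{sec:proof} proves the Main Lemma.

\section{The main lemma}\label{sec:lemma}

\subsection{Actions as graphs}

``Almost all'' means all but finitely many, $[A]$ is the class of $A$ modulo finite sets, and an \emph{almost bijection} is a bijection between cofinite subsets.

A \emph{graph} is a locally finite directed multigraph whose edges are labelled from a fixed finite set. Its vertices and edges are its \emph{cells}, and we identify a graph with its set of cells. The graphs $\G$ and $\G'$ are always countably infinite. A \emph{subgraph} is a set of cells containing the endpoints of its edges. Paths and rays (one-way infinite paths) ignore directions and labels. The \emph{components} of an arbitrary set of cells are taken with respect to the incidence relation between vertices and edges. The \emph{width} of a subgraph is the supremum of the sizes of families of disjoint rays in it.

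Let $\src$ and $\tgt$ send each edge to its source and its target. A \emph{conjugacy} from $\G$ to $\G'$ is an isomorphism $\Phi \colon \mathcal P(\G)/\fin \to \mathcal P(\G')/\fin$ that preserves the set of vertices, preserves the set of edges with each label, and commutes with $A \mapsto \src^{-1}[A]$ and $A \mapsto \tgt^{-1}[A]$. When $\Phi$ is given, $A'$ denotes a representative of $\Phi([A])$. We say that $\Phi$ is \emph{trivial on $A$} if some almost bijection $\theta \colon A \to A'$ induces it there, meaning that $\Phi([E]) = [\theta[E]]$ for all $E \sub A$. The sets on which $\Phi$ is trivial form an ideal. The map $\theta$ is unique up to finitely many values, because of the following fact.
\begin{itemize}
\item[$(*)$] If two functions differ at infinitely many points, then they have disjoint ranges on some infinite set of those points.
\end{itemize}
(Pass to an infinite set on which each is constant or injective, and thin it out.)

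Fix generators $s_1,\dots,s_k$ of $S$. The \emph{graph of} an action $\varphi$ on $D$ has vertex set $D$, and an edge labelled $i$ from $x$ to $\varphi_{s_i}(x)$ for all $x$ and $i$. The map $\src$ identifies the edges labelled $i$ with $D$, and then $\tgt$ becomes $\varphi_{s_i}$. By Stone duality, conjugacies between trivial flows are therefore the same as conjugacies between their graphs, and the two notions of triviality agree. From now on we work with arbitrary graphs.

\subsection{Types, patchworks, and tails}

Let $Q$ be a finite graph in which some vertices have been given names, and let $\vec A = (A_1,\dots,A_m)$ be sets. The \emph{color} of a cell $x$ is $\{j : x \in A_j\}$.
\begin{itemize}
\item The \emph{$0$-type} of $(Q,\vec A)$ records the set of colors of vertices, the color of each named vertex, and the set of quadruples (label of $e$, color of $e$, color of $\src(e)$, color of $\tgt(e)$) for edges $e$.
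\item The \emph{$(q+1)$-type} of $(Q,\vec A)$ is the set of $q$-types of $(Q,\vec A,E)$ for $E \sub Q$.
\end{itemize}
These are the usual types of monadic second-order logic. For fixed $q$, fixed $m$ and a fixed finite set of names, there are finitely many $q$-types. The $q$-type of a tuple determines its lower types and the $q$-types of its subtuples.

\begin{definition}
A \emph{patchwork} of $\G$ is a family $(Q_s)$ of finite subgraphs, the \emph{patches}, together with a set $C$ of vertices, the \emph{seam}. We require that each cell lie in finitely many patches, that almost every cell lie in at least one, and that almost every cell outside $C$ lie in at most one.

A \emph{patchwise equivalence} from $\G$ to $\G'$ consists of patchworks $(Q_s),C$ and $(Q'_s),C'$ with the same index set, and an almost bijection $\theta \colon C \to C'$, such that
\begin{enumerate}
\item $\theta[Q_s \cap C] = Q'_s \cap C'$ for almost all $s$, and
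\item for every $q$, the patches $Q_s$ and $Q'_s$ have the same $q$-type for almost all $s$.
\end{enumerate}
In (2) the seam vertices of each patch are named, with $x$ and $\theta(x)$ receiving the same name.
\end{definition}

For example, replace the $n$th edge of any graph by a directed path of length $n!$, or instead by one of length $(n+1)!$. The two results are patchwise equivalent, since the $q$-type of a directed path is an eventually periodic function of its length.

\begin{definition}
A \emph{tail} is a subgraph $T = \bigcup_{n<\w} B_n$ of the following form. Each \emph{block} $B_n$ is a finite subgraph with two disjoint $w$-tuples of named vertices, its \emph{left} and \emph{right cuts}, where $w$ does not depend on $n$. The right cut of $B_n$ is the left cut of $B_{n+1}$, and the blocks are otherwise disjoint. An edge outside $T$ can meet $T$ only in the left cut of $B_0$.

The tail is \emph{homogeneous} if, for every $q$, almost all its blocks have the same $q$-type. To \emph{reverse} a homogeneous tail is to replace it with a chain of copies $\bar B_n$ of its blocks in which the left cut of $\bar B_n$ is glued to the right cut of $\bar B_{n+1}$. The new chain is attached to the rest of the graph along the right cut of $\bar B_0$.
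\end{definition}

Every graph has a patchwork of a special kind, which we call \emph{standard}. It is constructed in Section~\ref{sec:cutting}.

\begin{lemma}\label{lem:standard}
Every graph $\G$ has a patchwork with connected patches, and a family of disjoint rays, with the following properties.
\begin{enumerate}[(a)]
\item The patches cover $\G$. Each has a \emph{class}, $0$ or $1$, and distinct patches of the same class are disjoint. The seam $C$ is the set of cells lying in two patches.
\item The seam is covered by the rays. It is partitioned as $C_0 \cup C_1$ so that, for each patch $Q$ and each $\delta \in \{0,1\}$, no ray meets $Q \cap C_\delta$ twice.
\item Each patch is either a finite component of $\G$ (of class $0$), or a \emph{core patch}, or a block of one of countably many disjoint homogeneous tails $T_i$. Each core patch meets $C$, and one can assign to the core patches distinct rays that meet them.
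\item All blocks of $T_i$ have the same $i$-type. A block $B$ of class $\e$ has right cut $B \cap C_\e$ and left cut $B \cap C_{1-\e}$. Each ray meeting $T_i$ meets all of its cuts, and the vertices of a cut are named by their rays. The left cut of the first block lies in a core patch.
\item Every infinite component of finite width contains one of the $T_i$.
\end{enumerate}
\end{lemma}

\subsection{The main lemma and the main theorem}

Fix a patchwise equivalence from $\G$ to $\G'$. Call a set $p \sub \mathcal P(\G) \times \mathcal P(\G')$ \emph{good} if, for any finitely many pairs $(A_j,A'_j) \in p$ and any $q$, the $q$-types of $(Q_s,\vec A)$ and $(Q'_s,\vec A')$ agree for almost all $s$. A conjugacy $\Phi$ \emph{follows} the equivalence if $\{(A,E) : \Phi([A]) = [E]\}$ is good.

\begin{theorem}[the Main Lemma]\label{thm:main}
Let $\Phi$ be a conjugacy from $\G$ to $\G'$, and fix a standard patchwork of $\G$.
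\begin{enumerate}
\item $\Phi$ is trivial on the set of first vertices of any family of disjoint rays.
\item After finitely many of the tails $T_i$ are reversed, $\G$ is patchwise equivalent to $\G'$.
\item If almost all patches are core patches, then $\Phi$ is trivial on the seam, and $\Phi$ follows a patchwise equivalence between the standard patchwork and a patchwork of $\G'$.
\end{enumerate}
\end{theorem}

The Main Lemma is a theorem of \zfc. Its converse needs \ch, and comes from two back-and-forth constructions.

\begin{lemma}\label{lem:patch}
Fix a patchwise equivalence from $\G$ to $\G'$. If $p$ is countable and good and $E \sub \G$, then $p \cup \{(E,E')\}$ is good for some $E' \sub \G'$, and likewise with the two graphs interchanged. Assuming \ch, every countable good set extends to a conjugacy.
\end{lemma}
\begin{proof}
We may write $p = \{(A_j,A'_j) : j < \w\}$. Choose $q(s)$ tending to infinity so slowly that, for almost all $s$, the patches $Q_s$ and $Q'_s$ have the same $(q(s)+1)$-type over the first $q(s)$ pairs. For such $s$, choose $E'_s \sub Q'_s$ with the same $q(s)$-type over these pairs as $E \cap Q_s$. A seam vertex $x$ of $Q_s$ is in $E$ if and only if $\theta(x) \in E'_s$. So the sets $E'_s$ agree at almost all cells shared by two patches, and their union $E'$ satisfies $E' \cap Q'_s = E'_s$ for almost all $s$. This $E'$ is as required.

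An increasing union of good sets is good. Under \ch, we obtain in $\w_1$ steps a good set in which every subset of either graph occurs. Consider the assertions that $A \sub^* E$, that almost all cells of $A$ are vertices, that almost all are edges with a given label, that $E =^* \src^{-1}[A]$, and that $E =^* \tgt^{-1}[A]$. Each says that certain colors or quadruples are missing from almost every patch. Each is therefore preserved in both directions, and our good set defines a conjugacy.
\end{proof}

\begin{lemma}\label{lem:reverse}
Assuming \ch, reversing a homogeneous tail of $\G$ yields a graph conjugate to $\G$.
\end{lemma}
\begin{proof}
A tail is joined to the rest of the graph by finitely many edges. So it suffices to find a conjugacy from $T = \bigcup_n B_n$ to its reversal $\bar T = \bigcup_n \bar B_n$. By the main theorem of \cite{BrianShift}, \ch gives an automorphism $\beta$ of $\pwmf$ that conjugates the shift to its inverse: if $\beta([N]) = [N']$, then $\beta([N+1]) = [N'-1]$.

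For this proof, call $p \sub \mathcal P(T) \times \mathcal P(\bar T)$ good if, for any finitely many pairs $(A_j,A_j') \in p$, any $q$, and any $q$-type $t$,
\[
\beta\big([\{n : (B_n,\vec A) \text{ has type } t\}]\big) = [\{n : (\bar B_n,\vec A') \text{ has type } t\}].
\]
The empty set is good because $T$ is homogeneous.

Suppose $p = \{(A_j,A'_j) : j<\w\}$ is good and $E \sub T$. Let $t_q(n)$ be the $q$-type of $(B_n,A_0,\dots,A_{q-1},E)$. Since $t_q$ takes finitely many values, there is a function $t'_q$ on $\w$ whose fibers represent the $\beta$-images of the fibers of $t_q$. Fix $q$. For almost all $n$, the type $t'_q(n)$ restricts to $t'_r(n)$ for each $r<q$, and it is realized over $A'_0,\dots,A'_{q-1}$ by a subset of $\bar B_n$. The latter holds because $p$ is good for $(q+1)$-types. So we may choose $q(n)$ tending slowly to infinity and sets $E'_n \sub \bar B_n$ realizing $t'_{q(n)}(n)$. For each $q$, the set $E'_n$ then realizes $t'_q(n)$ for almost all $n$.

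Fix $j \leq w$. Let $L$ be the set of $n$ such that the $j$th left vertex of $B_n$ is in $E$. Define $R$ likewise for right vertices, and define $L',R'$ likewise from the $E'_n$. Then $L =^* R+1$, and so $L' =^* R'-1$. This says that the $E'_n$ agree at almost all of the glued vertices of $\bar T$. Hence $p \cup \{(E,\bigcup_n E'_n)\}$ is good. The other direction is symmetric, and we finish as in Lemma~\ref{lem:patch}.
\end{proof}

\begin{proof}[Proof of parts $(1)$ and $(2)$ of the Main Theorem]
Theorem~\ref{thm:main}(2) gives the ``only if'' part of (1), and Lemmas \ref{lem:patch} and \ref{lem:reverse} give the ``if'' part. The condition in (1) asserts the existence of tails, patchworks and an almost bijection satisfying an arithmetical formula. It is therefore $\Sigma^1_1$ in $\varphi$ and $\psi$, and has the same truth value in all forcing extensions. This gives (2).
\end{proof}

\subsection{A few comments on the proof}

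Consider $\Z^2$ acting on itself. The sets that are almost invariant under a horizontal step form an atomic algebra, whose atoms are the half-rows. A symmetry must permute these countably many atoms, and this permutation determines what it does to every union of half-rows. The same is true for columns. A point is determined by its row and its column, and this forces the symmetry to be trivial. In a general graph, disjoint rays will play the part of the rows, and finite patches the part of the columns. The argument breaks down only where the supply of rays runs out, that is, in the tails and the finite components.

An earlier instance of \zfc rigidity in this area is Truss's theorem on the automorphisms of the symmetric group modulo its finitary subgroup \cite{Truss}; see \cite[Section 2]{FGVV}. Our handling of types follows Feferman and Vaught \cite{FV}, and the use of Ramsey's theorem to homogeneize a tail goes back to B\"uchi \cite{Buchi}. Cuts linked by disjoint rays are a standard tool in infinite graph theory; see \cite{Halin}. A lifting similar to the one in Lemma~\ref{lem:reverse}, to $(\w \times [0,1])^*$, was used by Brian, Dow and Hart to reverse the order of $[0,\infty)^*$; for that lifting problem see also \cite{Dow}.

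\section{Symmetries of trivial flows}\label{sec:symmetries}

\subsection{A dichotomy}

A patchwork of $\G$ is patchwise equivalent to itself via the identity. Given $\cA \sub \mathcal P(\G)$, call two sets $E \neq^* \tilde E$ \emph{twins over $\cA$} if $\{(A,A) : A \in \cA\} \cup \{(E,\tilde E)\}$ is good for this equivalence. A standard patchwork is \emph{stiff} if almost all its patches are core patches and there is a countable $\cA$ over which there are no twins.

\begin{lemma}\label{lem:stiff}
Fix a standard patchwork of $\G$.
\begin{enumerate}
\item If it is stiff, then every conjugacy from $\G$ to another graph is trivial.
\item If it is not stiff, then \ch implies that $\G$ has $2^\continuum$ symmetries.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\cA$ witness stiffness and let $\Phi$ be a conjugacy from $\G$ to $\G'$. By Theorem~\ref{thm:main}(3), $\Phi$ follows a patchwise equivalence. Let $p = \{(A,A') : A \in \cA\}$ and
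\[
\Delta = \{(E,H) : p \cup \{(E,H)\} \text{ is good}\}.
\]
This Borel set contains every pair with $\Phi([E]) = [H]$. Conversely, suppose $(E,H) \in \Delta$, and let $\Phi([\tilde E]) = [H]$. Then $E$ and $\tilde E$ would be twins over $\cA$ unless $E =^* \tilde E$. So $\Delta = \{(E,H) : \Phi([E]) = [H]\}$. Its sections are countable, so by the Lusin--Novikov theorem $\Phi$ has a Borel lifting. Veli\v{c}kovi\'c \cite{VelDef} proved that every automorphism of $\pwmf$ with a Borel lifting is trivial.

For (2), we first find a patchwork that has twins over every countable family. If almost all patches are core patches, the given one will do. Otherwise there is a tail, or there are infinitely many finite components. Merge consecutive blocks of that tail, or finite groups of those components, into new patches whose sizes tend to infinity, and remove from the seam the cuts that are no longer shared. The new patches have a bounded number of named vertices.

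Let $\cA = \{A_j : j<\w\}$ be given. For each $q$, the pigeonhole principle gives unnamed cells $x_q \neq y_q$ in a new patch such that $\{x_q\}$ and $\{y_q\}$ have the same $q$-type over $A_0,\dots,A_{q-1}$. We use a different patch for each $q$. Then $\{x_q : q<\w\}$ and $\{y_q : q<\w\}$ are twins over $\cA$.

Now let $p$ be a countable good set for the identity equivalence on this patchwork, and let $E,\tilde E$ be twins over the domain of $p$. By Lemma~\ref{lem:patch}, some $p \cup \{(E,H)\}$ is good. Then $p \cup \{(\tilde E,H)\}$ is also good, and no conjugacy extends both. Splitting in this way at each of the $\w_1$ steps of the back-and-forth construction gives $2^{\aleph_1} = 2^\continuum$ symmetries.
\end{proof}

\begin{proof}[Proof of part $(3)$ of the Main Theorem]
A standard patchwork remains standard in every forcing extension. Its stiffness is a $\Sigma^1_2$ statement, and so is absolute by Shoenfield's theorem. Hence (a) or (b) holds by Lemma~\ref{lem:stiff}. They cannot both hold, since \ch can be forced and there are only $\continuum$ trivial maps.
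\end{proof}

\subsection{Free flows}

Let $\G$ be the graph of a free action of $G$ on $D$, with respect to a finite symmetric generating set. The ball $N_r(x)$ of radius $r$ has a size $V(r)$ that does not depend on $x$.

If $G$ is finite, then $\G$ has infinitely many finite components. If $G$ is infinite and virtually cyclic, then $V$ grows linearly. In that case infinitely many spheres about a vertex have bounded size, so each component has finite width and contains a tail by Lemma~\ref{lem:standard}(e). In both cases Lemma~\ref{lem:stiff}(2) gives Theorem~\ref{thm:free}(1).

For the rest of this subsection, suppose $G$ is not virtually cyclic. Then $V(r) \geq r^2/2$ for all $r$ \cite{WvdD}. Call $A \sub D$ \emph{linear} if $|A \cap N_r(x)| \leq 5r$ for all $x$ and all $r \geq 1$. For finite $\Omega \sub D$, let $\partial \Omega$ be the set of vertices of $\Omega$ with a neighbor outside $\Omega$. The next proof localizes an averaging argument of Coulhon and Saloff-Coste \cite{CSC}.

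\begin{lemma}\label{lem:iso}
If $A$ is linear and $\Omega$ is finite, then $|A \cap \Omega| \leq 960\,|\partial\Omega|$.
\end{lemma}
\begin{proof}
Given $x \in \Omega$, let $r = r(x)$ be the least of $1,2,4,\dots$ such that $|\Omega \cap N_{2r}(x)| \leq V(r)/2$. Put $E = \Omega \cap N_r(x)$. By minimality, $|E| \geq r^2/16$.

For each $y \in E$, at least half of $N_r(y)$ lies outside $\Omega$. So some $g \in G$ of length at most $r$ moves at least half of $E$ out of $\Omega$. Apply $g$ one letter at a time. Each of these points passes through $\partial \Omega \cap N_{2r}(x)$, and distinct points are in distinct places at each step. Hence
\[
|\partial \Omega \cap N_{2r}(x)| \geq |E|/2r \geq r/32.
\]
By the Vitali covering argument, there are points $x_j \in \Omega$ such that the balls $N_{2r(x_j)}(x_j)$ are disjoint and the balls $N_{6r(x_j)}(x_j)$ cover $\Omega$. Then $|A \cap \Omega| \leq \sum_j 30\, r(x_j) \leq 960\,|\partial \Omega|$.
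\end{proof}

\begin{lemma}\label{lem:linear}
Every conjugacy $\Phi$ from $\G$ to another graph is trivial on every linear set $A$.
\end{lemma}
\begin{proof}
Call a set \emph{linked} if it is the set of first vertices of a family of disjoint rays. By K\"onig's lemma, the linked subsets of a finite set $A_0$ are those that can be joined by disjoint paths to all sufficiently distant vertex sets of the form $\{x : \mathrm{dist}(x,A_0) \geq n\}$. So they are the independent sets of a matroid, namely a gammoid \cite{Oxley}. By Menger's theorem, the rank of $A_0$ is the least size of a set $Y$ of vertices meeting every ray that starts in $A_0$.

Suppose $A_0 \sub A$ and $Y$ is such a set. Let $\Omega$ consist of $Y$ and the vertices in those components of $\G - Y$ that meet $A_0$. Then $\Omega$ is finite, $A_0 \sub \Omega$, and $\partial \Omega \sub Y$. By Lemma~\ref{lem:iso}, the rank of $A_0$ is at least $|A_0|/960$.

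Edmonds \cite{Edmonds} proved that a finite matroid in which every set $A_0$ has rank at least $|A_0|/k$ is a union of $k$ independent sets. So every finite subset of $A$ is a union of $960$ linked sets, and by compactness so is $A$. Now apply Theorem~\ref{thm:main}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}$(2)$]
Let $\Phi$ be a conjugacy from $\G$ to the graph of an action $\psi$ of $G$ on $D'$. Fix a standard patchwork of $\G$.

There are no finite components, and we claim that there are no tails. Otherwise let $\Omega$ be the vertex set of the first $n$ blocks of a tail. It is connected, and $|\partial \Omega|$ is bounded independently of $n$. For any $m$ and large enough $n$, it contains vertices at distances $1,\dots,m$ from a fixed vertex. These $m$ vertices form a linear set, which contradicts Lemma~\ref{lem:iso} when $m$ is large. So Theorem~\ref{thm:main}(3) applies, and $\Phi$ is induced on the seam by a map $\theta \colon C \to D'$.

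For each $x \in D$, let $P_x$ be a shortest path from $x$ to a vertex $c_x \in C$, and let $g_x \in G$ be the element with $x = \varphi_{g_x}(c_x)$. Define
\[
\eta(x) = \psi_{g_x}(\theta(c_x)).
\]
The path $P_x$ lies in a patch containing $x$, so every finite set meets only finitely many of these paths. In any infinite subset of $D$ we can therefore choose $x_0,x_1,\dots$ so that the distance from $P_{x_n}$ to the earlier paths exceeds their total number of vertices. Let $A$ be the set of vertices on these paths. A ball of radius $r$ contains at most $2r+1$ vertices of the last path that it meets, and at most $2r$ vertices of the earlier ones. So $A$ is linear, and $\Phi$ is induced on $A$ by some $\theta_A$.

By $(*)$, the map $\theta_A$ agrees with $\theta$ at almost every point of $A \cap C$, and it commutes with the generators along almost every edge of these paths. Hence $\theta_A(x_n) = \eta(x_n)$ for almost all $n$.

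Thus every infinite subset of $D$ has an infinite subset on which $\eta$ induces $\Phi$. It follows that $\Phi^{-1}([H]) = [\eta^{-1}[H]]$ for every $H \sub D'$. Since $\Phi$ is an isomorphism, $\eta$ restricts to an almost bijection.
\end{proof}

\subsection{Questions}

The quotient theorem of \cite{BrianUniversal} applies to every countable semigroup. Without finite generation the graph of an action need not be locally finite, and our decomposition is not available.

\begin{question}
Do parts $(2)$ and $(3)$ of the Main Theorem hold for every countable semigroup?
\end{question}

The Main Theorem shows that conjugacy under \ch is an analytic relation.

\begin{question}
Is this relation complete analytic for some finitely generated group?
\end{question}

\section{Proof of the main lemma}\label{sec:proof}

\subsection{Cutting a graph into patches}\label{sec:cutting}

A \emph{region} of $\G$ is an infinite connected subgraph $K$ together with a finite set $Z$ of its vertices, its \emph{cut}, such that
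\begin{itemize}
\item every edge of $\G$ at a vertex of $K \setminus Z$ belongs to $K$, and
\item $Z$ is the set of first vertices of a family of disjoint rays in $K$.
\end{itemize}

\begin{lemma}\label{lem:cut}
Let $(K,Z)$ be a region and let $F \sub K$ be finite. There are a finite connected subgraph $Q \supseteq Z \cup F$ and finitely many disjoint regions $(K_j,Z_j)$ such that $K = Q \cup \bigcup_j K_j$ and $Q \cap K_j = Z_j$ for each $j$. Moreover, $Y = \bigcup_j Z_j$ is disjoint from $Z$ and meets every ray of $K$ that starts in $Z \cup F$.
\end{lemma}
\begin{proof}
Let $F_1 \sub K$ be a nonempty finite connected subgraph containing $Z$, $F$, and the neighbors in $K$ of the vertices of $Z$. Let $Y$ be a smallest set of vertices meeting every ray of $K$ that starts in $F_1$. By Menger's theorem and K\"onig's lemma, there are $|Y|$ disjoint such rays, and each of them meets $Y$ exactly once. If one of them met $Y$ in a vertex of $Z$, the rest of it would be a ray starting in $F_1$ and missing $Y$. So $Y \cap Z = \emptyset$.

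Let $K^\circ$ consist of $Y$, the infinite components of $K - Y$, and the edges joining these to $Y$. Let $Q$ consist of $Y$ and the remaining cells of $K$. Then $Q$ is a finite subgraph containing $F_1$. Each of our rays runs inside $Q$ until it reaches $Y$, and inside $K^\circ$ afterwards. The initial segments show that $Q$ is connected. The final segments show that each component $K_j$ of $K^\circ$ is a region with cut $Y \cap K_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
Enumerate the cells of $\G$. We build a forest of regions, whose roots are the infinite components of $\G$ with empty cuts. The children of a region $(K,Z)$ of generation $n$ are given by Lemma~\ref{lem:cut}, where $F$ includes those of the first $n$ cells that lie in $K$. Call $K$ \emph{major} if it is a root or has infinite width. In that case we also put into $F$ the first vertices of $|Z|+1$ disjoint rays in $K$. Write $Q(K)$ and $Y(K)$ for the resulting $Q$ and $Y$. The $Q(K)$ cover the infinite components. Two of them meet only if one region is a child of the other, and then they meet in the child's cut.

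For each region $(K,Z)$, fix $|Z|$ disjoint paths in $Q(K)$ from $Z$ to $Y(K)$, each meeting $Y(K)$ only in its last vertex. These paths join up into disjoint rays, with a new ray beginning at each vertex of $Y(K)$ where no path ends. Each $Y(K)$ is covered by the rays, and no ray meets it twice. If $K$ is major then $|Y(K)| > |Z|$, so a new ray begins in $Q(K)$.

Let $K$ be a child of a major region, and suppose it has finite width. Both the number of its descendants in a generation and the total size of their cuts are nondecreasing, and both are bounded by the width of $K$. So both are eventually constant. From then on each descendant has a single child, with a cut of the same size. Along each of these finitely many branches, the subgraphs $Q(\cdot)$ are the blocks of a tail.

List the tails arising in this way as $T_0,T_1,\dots$, and name the vertices of their cuts by their rays. Color each pair of cuts of $T_i$ by the $q$-type of the segment between them. Apply Ramsey's theorem for $q = i,i+1,\dots$ in turn, and diagonalize. This gives infinitely many cuts such that the segments between consecutive ones all have the same $i$-type, and such that for each $q$ almost all of them have the same $q$-type. Redefine $T_i$ to have these segments as its blocks.

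For each major $K$, form a core patch as the union of $Q(K)$ with the finitely many $Q(\cdot)$ that lie in children of $K$ of finite width and were not used in a block. The core patches and blocks again form a forest. Let the class of a patch be the parity of its generation in this forest. Put into $C_\e$ the vertices that a patch of class $\e$ shares with its children. Finally, add the finite components as patches of class $0$. Properties (a)--(e) follow from the construction.
\end{proof}

\subsection{What a conjugacy must respect}

From now on, $\Phi$ is a conjugacy from $\G$ to $\G'$. The lemmas of this subsection that do not mention the patchwork apply equally to $\Phi^{-1}$. If $X$ is a subgraph, then $X'$ contains the endpoints of almost all its edges, so we can take $X'$ to be a subgraph.

Two sets of cells \emph{touch} if there are infinitely many incidences between them. This can be expressed using $\src^{-1}$ and $\tgt^{-1}$, so $\Phi$ preserves it. For $X \sub \G$, let
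\[
\Inv(X) = \{[A] : A \sub X \text{ and } A \text{ does not touch } X \setminus A\}.
\]
Then $\Phi$ maps $\Inv(X)$ isomorphically onto $\Inv(X')$. If $X$ is connected then $\Inv(X)$ is countable, because $A$ is determined up to complement by its incidences with $X \setminus A$. An infinite connected set $X$ is \emph{one-ended} if $\Inv(X)$ has two elements. Rays are one-ended, and so are the tails $T_i$.

\begin{lemma}\label{lem:finite}
Suppose all components of $X$ are finite. Then so are all components of $X'$, and $\Phi$ induces an isomorphism $\beta$ from the sets of components of $X$, modulo finite, to the sets of components of $X'$, modulo finite. Moreover:
\begin{enumerate}
\item For $A \sub X$, the map $\beta$ sends the components meeting $A$ to the components meeting $A'$.
\item If $M \sub X$ meets each component exactly once, then $M'$ meets almost every component of $X'$ exactly once.
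\item Suppose $X$ is a subgraph, and finitely many sets $M$ as in $(2)$ are used to name vertices. Then $\beta$ sends the components of any given $q$-type to the components of that $q$-type.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements of $\Inv(X)$ are the classes of unions of components. So every nonzero element has uncountably many elements below it. The same is then true in $\Inv(X')$, which rules out an infinite component of $X'$. This gives $\beta$.

The components meeting $A$ form the least element of $\Inv(X)$ above $[A]$, which proves (1). In (2), $M'$ meets almost every component by (1). Every subset of $M'$ is almost equal to the trace on $M'$ of a union of components, because this is true of $M$. So $M'$ meets only finitely many components twice.

We prove (3) for the types of $(Q,\vec A)$ and $(Q',\vec A')$, for all $\vec A$ at once, by induction on $q$. Each ingredient of a $0$-type says that the component meets a certain set, built from $X$, $\vec A$ and the sets $M$ by operations that $\Phi$ preserves. So (1) gives the case $q=0$. Now let $t$ be a $q$-type. The set of components whose $(q+1)$-type over $\vec A$ contains $t$ is the largest of the sets $\{Q : (Q,\vec A,E) \text{ has type } t\}$, as $E$ varies. This gives the inductive step.
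\end{proof}

Say that a function $a \colon A \to I$ on a set of cells is \emph{respected} if there is a function $a' \colon A' \to I$ with
\[
\Phi([a^{-1}[J]]) = [(a')^{-1}[J]] \qquad \text{for all } J \sub I.
\]
By $(*)$, such an $a'$ is unique up to finitely many values. Restrictions of respected functions are respected.

\begin{lemma}\label{lem:ends}
Suppose all components of $X$ are one-ended. Then the function $a$ sending each cell of $X$ to its component is respected. We may choose $X'$ and $a'$ so that the fibers of $a'$ are the components of $X'$, and are one-ended.
\end{lemma}
\begin{proof}
The algebra $\Inv(X)$ is the full power set of the set of components of $X$. So $\Inv(X')$ is complete and atomic. The set $X'$ has only finitely many finite components, since otherwise their union would have no atom below it. Discard them. For each remaining component $K$, the algebra $\Inv(K)$ is a countable interval in a power set, so $[K]$ is a finite join of atoms.

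Suppose infinitely many $[K]$ are not atoms, and choose an atom below each of them. The join of these atoms is represented by a set that splits each such $K$. That set touches its complement in $X'$, a contradiction.

Each of the finitely many exceptional components can be split into one-ended ones by deleting finitely many cells. The components of $X'$ are then one-ended, and $\Inv(X')$ is the power set of the set of them. An isomorphism of power sets is induced by a bijection of the atoms, and this defines $a'$.
\end{proof}

\begin{lemma}\label{lem:pairs}
Let $a \colon A \to I$ and $b \colon A \to J$ be respected.
\begin{enumerate}
\item The function $(a,b) \colon A \to I \times J$ is respected, and $(a,b)' = (a',b')$.
\item If $a$ is injective, then $\Phi$ is induced on $A$ by an almost bijection $\theta$ with $a' \circ \theta = a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $W \sub I \times J$. It suffices to show that $\Phi([(a,b)^{-1}[W]])$ is below $[(a',b')^{-1}[W]]$, as we can then apply this to the complement of $W$. Suppose not. Then there is an infinite $E \sub (a,b)^{-1}[W]$ such that $(a',b')[E']$ is disjoint from $W$. By shrinking $E'$, and $E$ with it, we may assume that each of $a'$ and $b'$ is constant or injective on $E'$. For almost every $x \in E$ we have $a(x) \in a'[E']$ and $b(x) \in b'[E']$.

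If one of $a',b'$ is constant on $E'$, this gives $(a,b)(x) \in (a',b')[E']$, a contradiction. If both are injective, let $y(x)$ and $z(x)$ be the points of $E'$ with $a'(y(x)) = a(x)$ and $b'(z(x)) = b(x)$. For each $H \sub E'$, both $y^{-1}[H]$ and $z^{-1}[H]$ represent $\Phi^{-1}([H])$. By $(*)$, $y(x) = z(x)$ for almost all $x$, and we reach the same contradiction.

For (2), the fibers of $a'$ are finite, and every subset of $A'$ is almost equal to a union of fibers. So $a'$ is injective on a cofinite set. Taking preimages of $a[A] \setminus a'[A']$ and of $a'[A'] \setminus a[A]$ shows that both of these sets are finite. Let $\theta = (a')^{-1} \circ a$.
\end{proof}

Now fix a standard patchwork of $\G$. Let $\rho$ send each cell on one of its rays to that ray. By Lemma~\ref{lem:ends}, $\rho$ is respected. Call a set $\cS$ of patches \emph{pinned} if its members have the same class and one can assign to them distinct rays that meet them. The core patches of one class form a pinned set. So does any set of blocks of one class that come from distinct tails.

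\begin{lemma}\label{lem:pinned}
Let $\cS$ be pinned, and let $X = \bigcup \cS$.
\begin{enumerate}
\item There is an almost bijection $Q \mapsto Q'$ from $\cS$ to the components of $X'$ that induces the map $\beta$ of Lemma~\ref{lem:finite}.
\item $\Phi$ is induced on $C \cap X$ by an almost bijection $\theta$ with $\rho' \circ \theta = \rho$. For almost all $Q \in \cS$ and both values of $\delta$, it maps $Q \cap C_\delta$ onto $Q' \cap C'_\delta$.
\item For all $\vec A$ and $q$, the $q$-types of $(Q,\vec A)$ and $(Q',\vec A')$ agree for almost all $Q \in \cS$, where $x$ and $\theta(x)$ receive the same name.
\end{enumerate}
\end{lemma}
\begin{proof}
The components of $X$ are the members of $\cS$. Choose in each of them a vertex on its assigned ray, and let $M$ be the set of these vertices. Since $\rho$ is injective on $M$, Lemma~\ref{lem:pairs}(2) shows that $\Phi$ is trivial on $M$. Let $Q'$ be the component of $X'$ containing the image of the vertex chosen in $Q$. Then (1) follows from Lemma~\ref{lem:finite}(1) and (2).

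By (1), the function $a$ sending each cell of $X$ to its patch is respected. So $(a,\rho)$ is respected on $C_\delta \cap X$ by Lemma~\ref{lem:pairs}(1), and it is injective there by Lemma~\ref{lem:standard}(b). Now Lemma~\ref{lem:pairs}(2) gives (2).

We prove (3) by induction on $q$, for all $\vec A$ at once. For $q=0$, the colors of the named vertices are handled by (2), and the other ingredients by (1) and Lemma~\ref{lem:finite}(1). Suppose the $(q+1)$-types differ for infinitely many $Q$. Then for infinitely many $Q$ there is a set $E_Q \sub Q$ whose $q$-type over $\vec A$ is not realized in $Q'$ over $\vec A'$, or else the same is true with the two sides interchanged. In the first case, $E = \bigcup_Q E_Q$ and $E'$ contradict the inductive hypothesis. The second case is symmetric.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), the function sending each cell of a family of disjoint rays to its ray is respected, by Lemma~\ref{lem:ends}. It is injective on the first vertices, so Lemma~\ref{lem:pairs}(2) applies.

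For (2) and (3), consider five subgraphs of $\G$: the union of the finite components, the two unions of the core patches of one class, and the unions $X_0$ and $X_1$ of the blocks of class $0$ and of class $1$. The components of each are patches. By Lemma~\ref{lem:finite}, the components of their five images are finite, and they form a patchwork of $\G'$ with seam $C'$. We match its patches with those of $\G$, one kind at a time.

\smallskip
\noindent\emph{Core patches.} Apply Lemma~\ref{lem:pinned} to the core patches of each class. The two resulting maps $\theta$ both induce $\Phi$, so they agree at almost all points of their common domain. This matches the core patches and their seam vertices as a patchwise equivalence requires. If almost all patches are core patches, then we have found a patchwise equivalence, and $\Phi$ follows it by Lemma~\ref{lem:pinned}(3). This proves (3).

\smallskip
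\noindent\emph{Finite components.} These contain no seam vertices, and neither do almost all the corresponding patches of $\G'$. We may assume there are infinitely many of them. By Lemma~\ref{lem:finite}(3), a $q$-type occurs infinitely often among them if and only if it occurs infinitely often among the corresponding patches of $\G'$.

Match the two families by going back and forth. At step $n$, take the first unmatched patch on one side. Match it with an unmatched patch on the other side that has the same $q$-type for the largest possible $q \leq n$, or with any unmatched patch if there is no such $q$. For fixed $q$, almost every patch has a $q$-type that occurs infinitely often. So almost all matched pairs have the same $q$-type.

\smallskip
\noindent\emph{Tails.} Let $T = \bigcup_i T_i$, and let $\tau$ send each cell of $T_i$ to $i$. By Lemma~\ref{lem:ends}, $\tau$ is respected, and we may assume that the fibers $T'_i$ of $\tau'$ are the components of $T'$ and are one-ended.

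Call a component $B'$ of $X'_\e$ a \emph{primed block} of class $\e$. Its \emph{right cut} is $B' \cap C'_\e$ and its \emph{left cut} is $B' \cap C'_{1-\e}$. Since $T' =^* X'_0 \cup X'_1$, almost every primed block lies in a single $T'_i$. Call such a block \emph{regular} if $\rho'$ maps each of its cuts bijectively onto the set of rays meeting $T_i$. We then use $\rho'$ to name the vertices of its cuts. Let $t^i_q$ be the $q$-type shared by almost all blocks of $T_i$.

\begin{claimone}
Fix $q$. Almost every primed block is regular and has $q$-type $t^i_q$, where $T'_i$ is the set containing it.
\end{claimone}

Suppose there are infinitely many exceptions. We may assume that they have the same class $\e$, and that either they all lie in one $T'_i$ or they lie in distinct ones. In the first case, apply Lemma~\ref{lem:finite} to $X = X_\e \cap T_i$, naming vertices by the finitely many sets obtained by intersecting $X \cap C_\delta$ with a ray. Parts (2) and (3) of that lemma give a contradiction.

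In the second case, the union of the exceptions is the image of the union of a set $\cS$ of blocks. Every set of exceptions is picked out by a set of values of $\tau'$, and each value picks out at most one. So each tail contains finitely many members of $\cS$, and every subset of $\cS$ is picked out, modulo finite, by a set of values of $\tau$. Hence almost every tail contains at most one member of $\cS$, and we may assume that $\cS$ is pinned.

Apply Lemma~\ref{lem:pinned} to $\cS$. By the uniqueness of $\tau'$, for almost all $B \in \cS$ we have $B' \sub T'_i$ when $B \sub T_i$. For almost all $B \in \cS$, the primed block $B'$ is regular and has the same $q$-type as $B$. That type is $t^i_q$ once $i \geq q$, by Lemma~\ref{lem:standard}(d). This contradiction proves the claim.

\smallskip
Say that a primed block \emph{succeeds} another if they have different classes and the left cut of the former is the right cut of the latter.

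\begin{claimtwo}
Almost every primed block has a successor, and meets no primed block other than its successor and its predecessor. Apart from finitely many, the primed blocks with no predecessor are those matched by Lemma~\ref{lem:pinned} with the first blocks of the tails.
\end{claimtwo}

Let $E_\e = C_\e \cap X_\e$ be the union of the right cuts of the blocks of class $\e$. The blocks of class $\e$ and the blocks of class $1-\e$ induce the same partition of $E_\e$. So $\Inv(X_\e)$ and $\Inv(X_{1-\e})$ have the same trace on $E_\e$, and the same is true of their images.

The primed blocks of the two classes therefore induce two partitions of $E'_\e$ into finite sets, which have the same unions modulo finite. Two such partitions share almost all their members: otherwise some union of members of one would split infinitely many members of the other.

Thus the right cut of almost every primed block of class $\e$ lies in the left cut of a primed block of class $1-\e$, and it equals that cut by regularity. Almost every primed block of class $1-\e$ that meets $E'_\e$ arises in this way. The blocks of class $1-\e$ that miss $E_\e$ are exactly the first blocks of that class. These form a pinned set, so Lemma~\ref{lem:finite}(1) identifies the primed blocks with no predecessor. Finally, almost all cells shared by two primed blocks lie in $C'$, hence in the right cut of one of them. This proves the claim.

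\smallskip
For almost every $i$, the set $T'_i$ is the union of its primed blocks, all of these are regular, and none is an exception to Claim 2. Each of them then has a successor, and exactly one has no predecessor. Since $T'_i$ is connected, they form a single chain $B'_0,B'_1,\dots$, in which each succeeds the one before. Match the $n$th block $B_n$ of $T_i$ with $B'_n$, and match the vertices of their cuts by name.

On the left cut of $B_0$, this is the map $\theta$ that Lemma~\ref{lem:pinned} provides for the first blocks. That map induces $\Phi$. So it agrees at almost all points with the map already chosen on the seam of the core patches.

Consider one of the finitely many remaining $i$. Discard the finitely many primed blocks of $T'_i$ that are irregular, have no predecessor, or are exceptions to Claim 2. The others fall into chains of successive blocks. There are finitely many chains, because $T'_i$ is connected and locally finite. So some chain contains a one-way infinite sequence $B'_0,B'_1,\dots$ of consecutive blocks. Its union does not touch the rest of $T'_i$, and $T'_i$ is one-ended, so this union is almost all of $T'_i$.

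If each $B'_{n+1}$ succeeds $B'_n$, match $B_n$ with $B'_n$ as before. Otherwise each $B'_n$ succeeds $B'_{n+1}$. In that case reverse $T_i$, and match $\bar B_n$ with $B'_n$. In both cases the vertices of the cuts can be matched by name, and the attachment to the core accounts for only finitely many exceptions.

\smallskip
We have reversed finitely many tails, and have defined almost bijections between the patches and between the seams that are compatible with each other. Fix $q$. Almost all matched core patches and finite components have the same $q$-type. By Lemma~\ref{lem:standard}(d), almost every block has the type $t^i_q$ of its tail, and by Claim 1 so does almost every primed block. Hence the matching is a patchwise equivalence, which proves (2).
\end{proof}

\end{document}
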